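\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\NN}{\mathcal{N}}

\title[A short proof of blow-up suppression via Couette flow]{A short proof of the suppression of blow-up in the 3-D fractional Keller-Segel system via Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the Keller-Segel equation in $\R^3$ with diffusion of order $\alpha\in(1,2]$ and a Couette flow of amplitude $A$. Deng, Shi, Wang and Wang showed that for large $A$ the solution is global and decays in $L^p$, together with its derivatives up to order three. We give a short, self-contained proof of their theorem. The tool is a norm on the Fourier transform, weighted by the dissipation accumulated along a characteristic. In this norm the quadratic term of Duhamel's formula is of size $A^{-(\alpha-1)/(\alpha+3)}$, so one Picard iteration yields the global solution and all the decay rates.
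\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem for a Keller-Segel model with fractional diffusion and a Couette flow,
\begin{equation}\label{eq:KS}
\begin{cases}
\partial_tn+Ay\partial_xn+(-\Delta)^{\alpha/2}n+\nabla\cdot\big(n\BB(n)\big)=0,\qquad (x,y,z)\in\R^3,\ t>0,\\
n|_{t=0}=n_0.
\end{cases}
\end{equation}
Here $n$ is a density of cells, $A>0$ is the amplitude of the flow, $(-\Delta)^{\alpha/2}$ is the Fourier multiplier with symbol $|\Xi|^\alpha$, $\Xi=(\xi,\eta,\zeta)$, and $\BB(n)=\nabla(-\Delta)^{-1}n$ is the chemotactic drift.

\vskip .05in

When $A=0$, sufficiently concentrated solutions blow up in finite time (see \cite{BK}). A strong incompressible flow can prevent this. Kiselev-Xu \cite{KX} proved it for relaxation enhancing flows, and Bedrossian-He \cite{BH} for shear flows, with a restriction on the mass in three dimensions. Fractional diffusion was treated by Hopf-Rodrigo \cite{HR} and Niu-Shi-Wang \cite{NSW}. In all these works $x$ is a periodic variable.

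\vskip .05in

In the whole space no restriction on the mass is needed. Deng-Shi-Wang \cite{DSW} found this for the Couette flow in $\R^3$ with $\alpha=2$, where the Green's function is explicit. Deng-Shi-Wang-Wang \cite{DSWW} then treated $1<\alpha\le2$. More recently, Chen-Wang-Yang \cite{CWY} and Chen-Wang-Yang-Zhang \cite{CWYZ} studied models with classical diffusion in $\R^2$ by energy estimates with Fourier multipliers.

\vskip .05in

Our purpose is to give a simpler proof of the main result of \cite{DSWW}.

\begin{theorem}[{\cite[Theorem 1.1]{DSWW}}]\label{thm:main}
Suppose that $1<\alpha\le2$, $2\le p<\infty$ and $0\le n_0\in W^{3,p}(\R^3)\cap L^1(\R^3)$. There is $A_0=A_0(\alpha,n_0)>0$ with the following property. For every $A\ge A_0$, problem \eqref{eq:KS} has exactly one classical solution
$$
n\in C\big([0,\infty);W^{3,p}(\R^3)\cap L^1(\R^3)\big).
$$
This solution is non-negative and, with a constant $C$ independent of $t\ge0$,
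\begin{equation}\label{eq:decay}
\|D^\vartheta n(t)\|_{L^p}\le C(1+t)^{-(\frac3\alpha+1)(1-\frac1p)-\frac{|\vartheta|}\alpha},\qquad|\vartheta|\le3.
\end{equation}
\end{theorem}

The proof gives the explicit threshold $A_0=C_\alpha\big(\|\widehat n_0\|_{L^1}+\|\widehat n_0\|_{L^\infty}\big)^{(\alpha+3)/(\alpha-1)}$ for $n_0\ne0$. As in \cite{DSWW}, the constant in \eqref{eq:decay} may depend on $A$. Remark \ref{rem:A} shows that this dependence cannot be removed in general.

\vskip .05in

The proof in \cite{DSWW}, the only earlier one we know of, has three parts. The first is an $L^1$ estimate, uniform in $A$, for the first and second derivatives of the Green's function, obtained by a mixed decomposition in space and frequency. The second is a bootstrap in three time regimes, which rests on a local existence theorem and a continuation criterion. The third is an induction over fractional derivatives, based on the Kato-Ponce inequality.

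\vskip .05in

We replace all three by one bilinear estimate. The linear evolution damps the frequency $\Xi$ by the factor $e^{-\rho_t(\Xi)^\alpha}$, where
\begin{equation}\label{eq:rho}
\rho_t(\Xi)=\Big(\int_0^t|M_s\Xi|^\alpha\,ds\Big)^{1/\alpha},\qquad M_s\Xi=(\xi,\eta+As\xi,\zeta).
\end{equation}
The point is that $\rho_t$ is a \emph{norm} on $\R^3$, whose unit ball has volume $O(A^{-1}t^{-1-3/\alpha})$. We look for a solution with $\widehat n(t)$ bounded in $L^1$ and $|\widehat n(t)|\le C(1+\rho_t)^{-7}$. The triangle inequality lets this bound pass through the nonlinear term. The small volume supplies a negative power of $A$, and the time integral that remains is a Beta integral (Proposition \ref{prop:key}). The rates \eqref{eq:decay} are then read off from the Hausdorff-Young inequality. Physical space is needed only for qualitative statements on bounded time intervals. There the constants may depend on $A$, and the kernel bounds follow from homogeneity, as they do for $A=0$.

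\vskip .05in

Several ingredients are borrowed. That the additional decay caused by the flow makes the nonlinearity small is the mechanism of \cite{DSW,DSWW}. Fixed point arguments with pointwise bounds on the Fourier transform go back to Le Jan-Sznitman \cite{LS}. They were applied to Keller-Segel models by Biler-Cannone-Guerra-Karch \cite{BCGK} and, with a large parameter in place of small data, by Biler-Boritchev-Brandolese \cite{BBB}. Fourier weights that grow in time come from Foias-Temam \cite{FT}, and Oliver-Titi \cite{OT} used them to obtain the decay of derivatives. For kinetic equations, Morimoto-Xu \cite{MX} used the dissipation integrated along characteristics to prove smoothing, and \eqref{eq:lower} below is a form of their Lemma 3.1. Formula \eqref{eq:G} and inequality \eqref{eq:CB} are classical and are also used in \cite{DSWW}. We assume no result from these papers.

\vskip .05in

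Section \ref{sec:2} collects four elementary lemmas. Section \ref{sec:3} contains the linear estimates. In Section \ref{sec:4} we prove the bilinear estimate and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:2}

We write $X=(x,y,z)$, $\widehat f(\Xi)=\int e^{-iX\cdot\Xi}f(X)\,dX$ and $E=W^{3,p}(\R^3)\cap L^1(\R^3)$, with the sum of the two norms. From now on $C$ depends only on $\alpha$, and any further dependence is shown by subscripts. For $t\ge0$ set
$$
w_t=(1+\rho_t)^7,\qquad V(t)=At^{1+3/\alpha},\qquad \|f\|_{(t)}=\|\widehat f\|_{L^1}+\|w_t\widehat f\|_{L^\infty}.
$$
Since $w_0=1$, we have $\|f\|_{(0)}\le\|f\|_{(t)}$. The matrices in \eqref{eq:rho} satisfy $M_sM_t=M_{s+t}$ and $\det M_t=1$. The first lemma contains all that we need about the weight.

\begin{lemma}\label{lem:weight}
For $t>0$, $0\le s\le t$, $0\le k\le3$ and $1\le r\le2$,
\begin{align}
w_t(\Xi)&\le2^7\big(w_t(\Xi-\Xi')+w_t(\Xi')\big),\label{eq:triangle}\\
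w_t(\Xi)&\le w_{t-s}(\Xi)\,w_s(M_{t-s}\Xi),\label{eq:cocycle}\\
|\Xi|+|M_t\Xi|&\le Ct^{-1/\alpha}\rho_t(\Xi),\label{eq:lower}\\
\big\||\Xi|^kw_t^{-1}\big\|_{L^r}&\le Ct^{-k/\alpha}V(t)^{-1/r}.\label{eq:volume}
\end{align}
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\rho_t(\Xi)\le\rho_t(\Xi-\Xi')+\rho_t(\Xi')$, and hence \eqref{eq:triangle}. Splitting the integral in \eqref{eq:rho} at $t-s$ gives $\rho_t(\Xi)^\alpha=\rho_{t-s}(\Xi)^\alpha+\rho_s(M_{t-s}\Xi)^\alpha$. Thus $\rho_t(\Xi)\le\rho_{t-s}(\Xi)+\rho_s(M_{t-s}\Xi)$, which implies \eqref{eq:cocycle}.

Since $M_s\Xi$ is affine in $s$,
$$
t^{-1/\alpha}\rho_t(\Xi)=\Big(\int_0^1|(1-\sigma)a+\sigma b|^\alpha\,d\sigma\Big)^{1/\alpha},\qquad a=\Xi,\quad b=M_t\Xi.
$$
As a function of $(a,b)\in\R^6$, the right side is a norm that depends only on $\alpha$. It is therefore equivalent to $|a|+|b|$, and \eqref{eq:lower} follows.

Finally let $L\Xi=t^{1/\alpha}(At\xi,\eta,\zeta)$, so that $\det L=V(t)$. Because $At|\xi|=|M_t\Xi-\Xi|$, \eqref{eq:lower} gives $|L\Xi|\le C\rho_t(\Xi)$, and
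$$
|\Xi|^kw_t(\Xi)^{-1}\le Ct^{-k/\alpha}(1+\rho_t(\Xi))^{-4}\le Ct^{-k/\alpha}(1+|L\Xi|)^{-4}.
$$
A change of variables proves \eqref{eq:volume}.
\end{proof}

The next lemma handles the singular symbol of $\BB$.

\begin{lemma}\label{lem:riesz}
Let $I(u)=\sup_{\Xi}\int|\Xi-\Xi'|^{-1}|u(\Xi')|\,d\Xi'$. Then $I(u)\le C\|u\|_{L^1}^{2/3}\|u\|_{L^\infty}^{1/3}$.
\end{lemma}

\begin{proof}
Splitting the integral at $|\Xi-\Xi'|=\lambda$ bounds it by $2\pi\lambda^2\|u\|_{L^\infty}+\lambda^{-1}\|u\|_{L^1}$. For $u\ne0$ take $\lambda^3=\|u\|_{L^1}/\|u\|_{L^\infty}$.
\end{proof}

We also need two properties of the space $E$.

\begin{lemma}\label{lem:E}
For $f,g\in E$ one has $\|f\|_{(0)}\le C_p\|f\|_E$ and $\|f\BB(g)\|_E\le C_p\|f\|_E\|g\|_E$.
\end{lemma}

\begin{proof}
Clearly $\|\widehat f\|_{L^\infty}\le\|f\|_{L^1}$. Let $f=\sum_{j\ge0}f_j$ be the Littlewood-Paley decomposition. Then $\widehat f_j$ is supported in $\{|\Xi|\le2^{j+1}\}$, $\|f_j\|_{L^1}\le C\|f\|_{L^1}$, and $\|f_j\|_{L^p}\le C_p2^{-3j}\|f\|_{W^{3,p}}$ by Bernstein's inequality. Put $\mu=\frac{p}{2(p-1)}\in(\frac12,1]$. The Cauchy-Schwarz inequality, Plancherel's theorem and H\"older's inequality give
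$$
\|\widehat f_j\|_{L^1}\le C2^{3j/2}\|f_j\|_{L^2}\le C2^{3j/2}\|f_j\|_{L^1}^{1-\mu}\|f_j\|_{L^p}^\mu\le C_p2^{-3j(\mu-1/2)}\|f\|_E.
$$
Summing over $j$ proves the first claim.

Next, $\BB(g)$ is the convolution of $g$ with $-X/(4\pi|X|^3)$. Since $p>3/2$, a smooth cutoff splits this kernel into a part in $L^1$ and a part in $W^{3,p}$. By Young's inequality, $\|\BB(g)\|_{W^{3,p}}\le C_p\|g\|_E$. The second claim follows because $W^{3,p}(\R^3)$ is an algebra embedded in $L^\infty$.
\end{proof}

The last lemma is the usual Picard iteration for a quadratic equation.

\begin{lemma}\label{lem:picard}
Let $Q$ be a bilinear operation on a vector space and let $N$ be a seminorm, possibly taking the value $+\infty$. Assume that $N(Q(f,g))\le KN(f)N(g)$ whenever $N(f)$ and $N(g)$ are finite. If $N(u_0)\le R$ and $8KR\le1$, then the sequence $u_{j+1}=u_0+Q(u_j,u_j)$ satisfies
$$
N(u_j)\le2R,\qquad N(u_{j+1}-u_j)\le2^{-j}R.
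$$
\end{lemma}

\begin{proof}
By induction, $N(u_{j+1})\le R+4KR^2\le2R$. Also $N(u_1-u_0)\le KR^2\le R$, and the identity
\begin{equation}\label{eq:diff}
u_{j+1}-u_j=Q(u_j-u_{j-1},u_j)+Q(u_{j-1},u_j-u_{j-1})
\end{equation}
gives $N(u_{j+1}-u_j)\le4KR\,N(u_j-u_{j-1})\le\frac12N(u_j-u_{j-1})$.
\end{proof}

\section{The estimates of the Green's operator}\label{sec:3}

The Fourier transform turns the linear equation $\partial_tu+Ay\partial_xu+(-\Delta)^{\alpha/2}u=-\nabla\cdot F$ into
$$
\partial_t\widehat u-A\xi\partial_\eta\widehat u+|\Xi|^\alpha\widehat u=-i\Xi\cdot\widehat F.
$$
If $u,F\in C([0,T];E)$, then $\widehat u$ and $\widehat F$ are continuous, and this is a linear ordinary differential equation for $s\mapsto\widehat u(M_{t-s}\Xi,s)$. Solving it, we see that the equation holds in the sense of distributions if and only if
\begin{equation}\label{eq:duhamel}
u(t)=\GG(t)u(0)-\int_0^t\GG(t-s)\nabla\cdot F(s)\,ds,
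\end{equation}
where the Green's operator $\GG(t)$ is defined by
\begin{equation}\label{eq:G}
\widehat{\GG(t)f}(\Xi)=e^{-\rho_t(\Xi)^\alpha}\widehat f(M_t\Xi).
\end{equation}

\subsection{Weighted estimates of the Green's operator}
The following bounds are uniform in $A$ and in time.

\begin{lemma}\label{lem:linear}
For $0\le s<t$,
$$
\|\GG(t)f\|_{(t)}\le C\|f\|_{(0)},\qquad\|\GG(t-s)\nabla\cdot F\|_{(t)}\le C(t-s)^{-1/\alpha}\|F\|_{(s)}.
$$
\end{lemma}

\begin{proof}
The function $(1+\rho)^8e^{-\rho^\alpha}$ is bounded on $[0,\infty)$. Together with \eqref{eq:lower}, this gives for every $\tau>0$
$$
w_\tau e^{-\rho_\tau^\alpha}\le C,\qquad|M_\tau\Xi|\,w_\tau(\Xi)e^{-\rho_\tau(\Xi)^\alpha}\le C\tau^{-1/\alpha}.
$$
By \eqref{eq:G} and \eqref{eq:cocycle}, with $\tau=t-s$,
$$
w_t(\Xi)\big|\widehat{\GG(t)f}(\Xi)\big|\le C|\widehat f(M_t\Xi)|,\qquad
w_t(\Xi)\big|(\GG(\tau)\nabla\cdot F)^{\wedge}(\Xi)\big|\le C\tau^{-1/\alpha}\big(w_s|\widehat F|\big)(M_\tau\Xi).
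$$
Both inequalities also hold with the weights omitted. Take the supremum of the weighted inequalities, and integrate the unweighted ones using $\det M_t=\det M_\tau=1$.
\end{proof}

\subsection{Estimates on bounded time intervals}
Here $A$ is fixed, and the size of the constants plays no role. We denote the Couette flow by $\Phi_t(X)=(x+Aty,y,z)$.

\begin{lemma}\label{lem:local}
Let $Y=E$ or $Y=L^1$. The operators $\GG(t)$ and $F\mapsto t^{1/\alpha}\GG(t)\nabla\cdot F$, $t>0$, extend to strongly continuous families on $Y$ for $t\ge0$. Their norms are at most $C_{A,T,p}$ for $t\le T$.
\end{lemma}

\begin{proof}
We have $\rho_t(\Xi)^\alpha=\phi_{At}(t^{1/\alpha}\Xi)$, where
$$
\phi_a(\Xi)=\int_0^1|(\xi,\eta+a\sigma\xi,\zeta)|^\alpha\,d\sigma.
$$
This function is smooth and positive for $(a,\Xi)\in\R\times(\R^3\setminus\{0\})$, and it is even and homogeneous of degree $\alpha$ in $\Xi$. By compactness there is $c=c(\alpha,AT)>0$ such that $\phi_a\ge c|\Xi|^\alpha$ and $|\nabla^j\phi_a|\le c^{-1}|\Xi|^{\alpha-j}$ for $0\le a\le AT$ and $j\le2$. So $e^{-\phi_a}$ and $\Xi e^{-\phi_a}$ are $C^1$ functions of $\Xi$, and their derivatives of order at most two are dominated by a fixed multiple of $|\Xi|^{\alpha-2}e^{-c|\Xi|^\alpha/2}\in L^2(\R^3)$. By dominated convergence, both functions depend continuously on $a$ in $H^2$.

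Define the real function $\kappa_a$ by $\widehat\kappa_a=e^{-\phi_a}$. The inequality
\begin{equation}\label{eq:CB}
\|g\|_{L^1}\le\big\|(1+|X|^2)^{-1}\big\|_{L^2}\big\|(1+|X|^2)g\big\|_{L^2}\le C\|\widehat g\|_{H^2}
\end{equation}
shows that $\kappa_a$ and $\nabla\kappa_a$ depend continuously on $a$ in $L^1$. Taking Fourier transforms, one checks that
\begin{align*}
\GG(t)f&=\int\kappa_{At}(X')\,(f\circ\Phi_{-t})(\,\cdot-t^{1/\alpha}X')\,dX',\\
t^{1/\alpha}\GG(t)\nabla\cdot F&=\int\big(M_t\nabla\kappa_{At}(X')\big)\cdot(F\circ\Phi_{-t})(\,\cdot-t^{1/\alpha}X')\,dX'.
\end{align*}
Translations are strongly continuous isometries of $Y$. Composition with $\Phi_{-t}$ is strongly continuous on $Y$, with norm at most $C_p(1+At)^3$. The lemma now follows by dominated convergence.
\end{proof}

\section{The global existence and decay of the solution}\label{sec:4}

For $f,g\in C([0,\infty);E)$ define
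$$
Q(f,g)(t)=-\int_0^t\GG(t-s)\nabla\cdot\big(f\BB(g)\big)(s)\,ds.
$$
Lemmas \ref{lem:E} and \ref{lem:local} give
\begin{equation}\label{eq:QE}
\|Q(f,g)(t)\|_E\le C_{A,T,p}\int_0^t(t-s)^{-1/\alpha}\|f(s)\|_E\|g(s)\|_E\,ds,\qquad t\le T.
\end{equation}
They also show that $Q(f,g)\in C([0,\infty);E)$: substitute $s=\sigma t$ and use dominated convergence. By \eqref{eq:duhamel}, a function $n\in C([0,\infty);E)$ solves \eqref{eq:KS} in the sense of distributions if and only if
\begin{equation}\label{eq:mild}
n=u_0+Q(n,n),\qquad\text{where }u_0(t)=\GG(t)n_0.
\end{equation}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\NN(f)=\sup_{t>0}\|f(t)\|_{(t)}$ and $\theta=\frac{\alpha-1}{\alpha+3}$. There is $C_0=C_0(\alpha)$ such that, for all $A>0$ and all $f,g\in C([0,\infty);E)$ with $\NN(f),\NN(g)<\infty$,
$$
\NN(u_0)\le C_0\|n_0\|_{(0)},\qquad\NN\big(Q(f,g)\big)\le C_0A^{-\theta}\NN(f)\NN(g).
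$$
\end{proposition}

\begin{proof}
The first bound is part of Lemma \ref{lem:linear}. For the second, fix $s>0$ and write $f,g$ for $f(s),g(s)$. The definition of the norm and \eqref{eq:volume} with $k=0$, $r=1$ give
$$
\|\widehat f\|_{L^\infty}\le\|f\|_{(s)},\qquad\|\widehat f\|_{L^1}\le C\min\{1,V(s)^{-1}\}\|f\|_{(s)}.
$$
Since $0<\theta<2/3$, Lemma \ref{lem:riesz} yields $I(\widehat f)\le CV(s)^{-\theta}\|f\|_{(s)}$, and likewise for $g$. Now
$$
\big|\widehat{f\BB(g)}(\Xi)\big|\le\int|\widehat f(\Xi-\Xi')|\,\frac{|\widehat g(\Xi')|}{|\Xi'|}\,d\Xi'.
$$
Integrating this in $\Xi$, or multiplying it by $w_s(\Xi)$ and using \eqref{eq:triangle}, we get
$$
\big\|\widehat{f\BB(g)}\big\|_{L^1}\le\|\widehat f\|_{L^1}I(\widehat g),\qquad
\big\|w_s\widehat{f\BB(g)}\big\|_{L^\infty}\le2^7\Big(\|w_s\widehat f\|_{L^\infty}I(\widehat g)+\|w_s\widehat g\|_{L^\infty}I(\widehat f)\Big).
$$
Therefore
\begin{equation}\label{eq:product}
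\|f\BB(g)\|_{(s)}\le CV(s)^{-\theta}\|f\|_{(s)}\|g\|_{(s)}.
\end{equation}
The exponent $\theta$ was chosen so that $V(s)^{-\theta}=A^{-\theta}s^{\frac1\alpha-1}$. Hence Lemma \ref{lem:linear} gives
$$
\|Q(f,g)(t)\|_{(t)}\le CA^{-\theta}\NN(f)\NN(g)\int_0^t(t-s)^{-\frac1\alpha}s^{\frac1\alpha-1}\,ds.
$$
Since $\alpha>1$, the integral equals $\pi/\sin(\pi/\alpha)$ for every $t>0$.
\end{proof}

Two inequalities take us back to physical space.

\begin{lemma}\label{lem:back}
For $f,g\in E$, $t>0$, $|\vartheta|\le3$ and $2\le q\le\infty$,
\begin{align}
\|D^\vartheta f\|_{L^q}&\le Ct^{-|\vartheta|/\alpha}V(t)^{-(1-1/q)}\|f\|_{(t)},\label{eq:HY}\\
\|f\BB(g)\|_{L^1}&\le C\|f\|_{(0)}\|g\|_{(0)}.\label{eq:L1}
\end{align}
\end{lemma}

\begin{proof}
Let $1/r=1-1/q$. The Hausdorff-Young inequality gives $\|D^\vartheta f\|_{L^q}\le C\||\Xi|^{|\vartheta|}w_t^{-1}\|_{L^r}\|f\|_{(t)}$, so \eqref{eq:HY} follows from \eqref{eq:volume}. By the Cauchy-Schwarz inequality and Plancherel's theorem, $\|f\BB(g)\|_{L^1}\le\|\widehat f\|_{L^2}\||\Xi|^{-1}\widehat g\|_{L^2}$. This implies \eqref{eq:L1}, because $L^1\cap L^\infty\subset L^2$ and $|\Xi|^{-1}$ is square integrable on the unit ball.
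\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The number $R=C_0\|n_0\|_{(0)}$ is finite by Lemma \ref{lem:E}. Set $A_0=(8C_0R)^{1/\theta}$, or $A_0=1$ if $n_0=0$, and fix $A\ge A_0$.

\vskip .05in

\textbf{Step 1. Existence.} The iterates $u_{j+1}=u_0+Q(u_j,u_j)$ belong to $C([0,\infty);E)$. Proposition \ref{prop:key} and Lemma \ref{lem:picard} give
\begin{equation}\label{eq:iterates}
\NN(u_j)\le2R,\qquad\NN(u_{j+1}-u_j)\le2^{-j}R.
\end{equation}
We claim that $(u_j)$ is a Cauchy sequence in $C([0,T];E)$ for every $T\ge1$.
\begin{itemize}
\item For $T_0\le1$, \eqref{eq:QE} shows that $Q$ has norm $O(T_0^{1-1/\alpha})$ on $C([0,T_0];E)$. If $T_0$ is small, Lemma \ref{lem:picard} applies to the same sequence with $N(f)=\sup_{t\le T_0}\|f(t)\|_E$. So $(u_j)$ is Cauchy in $C([0,T_0];E)$.
\item By \eqref{eq:HY} and \eqref{eq:iterates}, it is Cauchy in $C([T_0,T];W^{3,p})$.
\item By Lemma \ref{lem:local} and \eqref{eq:L1}, $\sup_{t\le T}\|Q(f,g)(t)\|_{L^1}\le C_{A,T,p}\NN(f)\NN(g)$. In view of \eqref{eq:diff} and \eqref{eq:iterates}, $(u_j)$ is Cauchy in $C([0,T];L^1)$.
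\end{itemize}
This proves the claim. The limit $n\in C([0,\infty);E)$ solves \eqref{eq:mild}, by \eqref{eq:QE}. Moreover $\widehat u_j(t)\to\widehat n(t)$ uniformly and in $L^1$, so $\NN(n)\le2R$.

\vskip .05in

\textbf{Step 2. Decay.} By \eqref{eq:HY}, for $t>0$, $|\vartheta|\le3$ and $2\le q\le\infty$,
\begin{equation}\label{eq:sharp}
\|D^\vartheta n(t)\|_{L^q}\le CR\,A^{-(1-\frac1q)}\,t^{-(\frac3\alpha+1)(1-\frac1q)-\frac{|\vartheta|}\alpha}.
\end{equation}
With $q=p$ this gives \eqref{eq:decay} for $t\ge1$. For $t\le1$, \eqref{eq:decay} holds because $n\in C([0,1];E)$.

\vskip .05in

\textbf{Step 3. Regularity.} The functions $\widehat n$ and $\widehat{n\BB(n)}$ are continuous in $(\Xi,t)$. By \eqref{eq:lower} and \eqref{eq:product}, both are $O((1+|\Xi|)^{-7})$, locally uniformly in $t>0$. By Fourier inversion, $D^\vartheta n$ for $|\vartheta|\le3$, $(-\Delta)^{\alpha/2}n$ and $\nabla\cdot(n\BB(n))$ are continuous on $\R^3\times(0,\infty)$ and belong to $C((0,\infty);L^2)$. The equation then shows that $\partial_tn$ is continuous. Thus $n$ is a classical solution.

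\vskip .05in

\textbf{Step 4. Uniqueness.} Any other solution $\widetilde n\in C([0,\infty);E)$ also satisfies \eqref{eq:mild}. Fix $T$. By \eqref{eq:QE}, the function $d(t)=\|n(t)-\widetilde n(t)\|_E$ obeys $d(t)\le K\int_0^t(t-s)^{-1/\alpha}d(s)\,ds$ on $[0,T]$, for some $K$. Choose $\delta>0$ with $K\int_0^\delta s^{-1/\alpha}\,ds<1$. Then $d$ vanishes successively on $[0,\delta]$, $[\delta,2\delta]$, and so on up to $T$.

\vskip .05in

\textbf{Step 5. Non-negativity.} Let $n_-=\max\{-n,0\}$ and $h=(-\Delta)^{\alpha/2}n+\nabla\cdot(n\BB(n))$. By Step 3, $\partial_t(n\circ\Phi_t)=-h\circ\Phi_t\in C((0,\infty);L^2)$. Since $\Phi_t$ preserves volume and $\nabla\cdot\BB(n)=-n$, an integration by parts gives, for $t>0$,
$$
\frac12\frac d{dt}\|n_-\|_{L^2}^2=\int n_-h\,dX=\int n_-(-\Delta)^{\alpha/2}n\,dX-\frac12\int n_-^3\,dX.
$$
If $\alpha=2$, the first term on the right is $-\|\nabla n_-\|_{L^2}^2$. If $\alpha<2$, it is a positive multiple of
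$$
\iint\frac{\big(n_-(X)-n_-(X')\big)\big(n(X)-n(X')\big)}{|X-X'|^{3+\alpha}}\,dX\,dX'\le0.
$$
So $\|n_-(t)\|_{L^2}$ is non-increasing. It is continuous on $[0,\infty)$ and vanishes at $t=0$, hence $n\ge0$.
\end{proof}

\begin{remark}\label{rem:A}
By \eqref{eq:sharp}, the constant in \eqref{eq:decay} can be taken independent of $A\ge A_0$ for $t\ge1$. This fails for small times, already when $p=2$. Indeed, let $n_0\ne0$. Since $\widehat n_0(0)>0$, there is a closed ball $D\subset\{|\Xi|\le1\}$ on which $\xi\ne0$ and $\widehat n_0\ne0$. Take $A$ large and $t=A^{-\alpha/(\alpha+1)}$. On the set $M_{-t}D$, which has the same volume as $D$, we have $\rho_t\le t^{1/\alpha}(1+At)\le2$ and $|\eta|\ge At\min_D|\xi|-1$. On this set \eqref{eq:mild} and Proposition \ref{prop:key} give $|\widehat n(t)|\ge e^{-4}\min_D|\widehat n_0|-4C_0R^2A^{-\theta}$. Hence $\|\partial_yn(t)\|_{L^2}\ge cA^{1/(\alpha+1)}$ for large $A$, with $c>0$ independent of $A$.
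\end{remark}

\end{document}
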